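\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Rationalizing Stable Outcomes]{Rationalizing Stable Outcomes by Concave Utility Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that stable matching is a concave maximization problem, with one term for each agent, exactly when choice rules satisfy path independence and the law of aggregate demand. Every such rule is rationalized by an explicit concave function of quantities and shadow prices. In every two-sided market, the maximizers of the sum of these functions are the lotteries over stable outcomes, and they are described by two linear inequalities for each agent and menu. If a single rule violating either property is added to the unit-demand rules, then no assignment of concave functions represents the stable outcomes in this way.
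\end{abstract}

\maketitle

\section{Introduction}

\textit{Stability} is the basic equilibrium notion for markets in which both sides choose. For example, consider doctors and hospitals who sign employment contracts. A set of contracts is stable if nobody wants to drop a contract and no group wants to sign new ones. The theory of such markets rests on two properties of choice rules. \textit{Path independence} says that screening part of the offers in advance does not affect the final choice \citep{plott}. The \textit{law of aggregate demand} says that more offers never lead to fewer signed contracts \citep{alkan,hm}.

In markets with quasilinear utility, equilibrium is an optimization problem. Each agent contributes a concave function that depends only on her own preferences, and equilibrium allocations maximize the sum \citep{ss,bm}. With indivisible goods this works under the gross substitutes condition of \citet{kc}, which is a form of discrete concavity \citep{fy}. It is natural to ask whether markets described by choice rules have the same structure.

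\citet{yhky} take a step in this direction. They prove that the path-independent rules are those that maximize an \textit{ordinally concave} utility function, and they identify a second ordinal condition that corresponds to the law of aggregate demand. They conclude by recalling that concave maximization characterizes equilibria with divisible goods, and they suggest that their theorems may be of use when goods are indivisible. The difficulty is that an ordinal property says nothing about a sum of utilities. The usual cardinal property is unavailable, since some rules satisfying both axioms have no gross substitutes rationalization \citep{yokoi,yhky}. In this paper we construct cardinal utility functions that can be added across agents, and we determine when such functions exist.

First, we show that a path-independent rule satisfies the law of aggregate demand if and only if it is rationalized by a function of quantities and \textit{shadow prices} that is concave in the ordinary sense (Theorem \ref{thm1}). No money changes hands. The shadow price of a contract records whether it is signed, declined, or out of reach. We give a formula for the function in terms of the rule.

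Our main result is a welfare theorem. In every many-to-many market with contracts whose rules satisfy the two properties, the maximizers of the sum of these functions are exactly the lotteries over stable outcomes (Theorem \ref{thm2}). They are also the solutions of a linear system with two inequalities for each agent and menu. Writing down an inequality takes one choice of one agent and no information about the rest of the market. The classical inequalities for marriage and college admissions are special cases.

We then prove a converse. Take any collection of rules that satisfy irrelevance of rejected contracts and that includes the unit-demand rules. Allow arbitrary concave functions, with arbitrarily many variables for each contract. A welfare theorem of this form holds only if every rule in the collection satisfies path independence and the law of aggregate demand (Theorem \ref{thm3}).

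One may prefer a criterion that looks only at the contracts an agent signs. Utility functions over sets of contracts cannot deliver the welfare theorem, even for marriage markets. Nontransitive comparisons of sets can, and they do so on exactly the same domain (Theorem \ref{thm4}).

The linear programming approach to stability begins with \citet{vv}, \citet{rothblum}, and \citet{rrv} for marriage markets. \citet{bb} treat college admissions, \citet{fleinerb} treats many-to-many markets with responsive preferences, and \citet{huang} treats nested quotas. For general rules, the descriptions that we know of use the solution of the market as an input. \citet{fleinera} describes the stable polytope through the blocking and antiblocking sets of the family of stable outcomes. \citet{fz} and \citet{karzanov} describe it through the poset of rotations, which also yields efficient algorithms. Our contribution to this literature is a description that separates across agents and is read directly from their choices, together with the exact domain on which any such convex description exists. Without the law of aggregate demand, \citet{ef} show that optimizing over stable outcomes is NP-hard. Our converse applies to each violating rule and uses no complexity assumption.

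Several of our tools are borrowed. \citet{subramanian} and \citet{feder} study stable matchings as fixed points of nonexpansive maps. The closest antecedent of our linear system is \citet{fmp}, who use nonexpansiveness to formulate a linear program for computing a stable matching in parallel. Our inequalities are one-sided distance inequalities of this kind. We decompose a fractional solution by the threshold rounding of \citet{ts}, and we analyze the rounding with the asymmetric weights that define quantiles \citep{kb}. Our utility function is built from minima of affine functions, as in \citet{afriat}, and our notion of rationalization adapts the representation of monotone operators due to \citet{fitz}.

Section \ref{sec:prelim} introduces the model and Section \ref{sec:results} states the main results. Section \ref{sec:related} considers other utility functions and linear programs, and Section \ref{sec:conclusion} concludes. The proofs are in the Appendix.

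\section{Preliminaries}\label{sec:prelim}

For a set $A$ and an element $x$, write $A+x=A\cup\{x\}$ and $A-x=A\setminus\{x\}$. The indicator vector of $A$ is $\one_A$, and $v(A)=\sum_{x\in A}v_x$ for a vector $v$.

Let $S$ be the finite set of contracts of one agent. Subsets of $S$ are called \textbf{menus}. A \textbf{choice rule} $C$ assigns to each menu $A$ a subset $C(A)\subseteq A$. The rejected set is $R(A)=A\setminus C(A)$.

\begin{definition}
A choice rule $C$ satisfies \textbf{path independence} if $C(A\cup B)=C(C(A)\cup B)$ for all menus $A$ and $B$. It satisfies the \textbf{law of aggregate demand} if $A\subseteq B$ implies $|C(A)|\le |C(B)|$.
\end{definition}

A rule satisfies the \textbf{substitutes condition} if $A\subseteq B$ implies $R(A)\subseteq R(B)$. It satisfies \textbf{irrelevance of rejected contracts} (IRC) if $C(B)\subseteq A\subseteq B$ implies $C(A)=C(B)$. These two conditions together are equivalent to path independence \citep{am}. A \textbf{unit-demand} rule strictly ranks a set of acceptable contracts and selects the best available one, if there is any.

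A \textbf{market} consists of finite sets $D$ of doctors, $H$ of hospitals, and $X$ of contracts. Each contract has two parties, a doctor and a hospital. Agent $i$ has a choice rule $C_i$ on the set $X_i$ of her contracts. Agents on both sides may sign several contracts, also with the same partner. An \textbf{outcome} is a set $Y\subseteq X$, and $Y_i=Y\cap X_i$.

\begin{definition}
An outcome $Y$ is \textbf{individually rational} if $C_i(Y_i)=Y_i$ for all $i$. A nonempty set $Z\subseteq X\setminus Y$ \textbf{blocks} $Y$ if $Z_i\subseteq C_i(Y_i\cup Z_i)$ for all $i$. An outcome is \textbf{stable} if it is individually rational and no set blocks it.
\end{definition}

A stable outcome exists whenever all rules are path independent \citep{blair,fleinera}. The \textbf{stable polytope} is the convex hull of the vectors $\one_Y$ with $Y$ stable. Its points are the signing probabilities of lotteries over stable outcomes.

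\section{Results}\label{sec:results}

From the viewpoint of one agent, a contract is signed, declined by her, or not available to her. A \textbf{state} is a triple $s=(y,r,n)$ of nonnegative vectors in $\R^S$ with $y+r+n=\one_S$. It lists the probabilities of these three events for each contract. If the agent signs $Y$ out of the menu $B$, then her state is the \textbf{pure state}
\[
s(Y,B)=(\one_Y,\one_{B\setminus Y},\one_{S\setminus B}).
\]
The vector of \textbf{shadow prices} at a state is $p=n-r$. Thus an unavailable contract has price $1$, a signed contract has price $0$, and a declined contract has price $-1$. The pair $(y,p)$ determines the state, and the expenditure $p\cdot y$ is zero at every pure state.

\begin{definition}\label{def:rat}
A real function $u$ on states \textbf{rationalizes $C$ at shadow prices} if
\begin{enumerate}
\item[(i)] $u(s)\le p\cdot y$ at every state $s$, and
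\item[(ii)] equality holds at a pure state $s(Y,B)$ if and only if $Y=C(B)$.
\end{enumerate}
\end{definition}

In particular, $C(B)$ is the unique maximizer of $u(s(Y,B))$ over $Y\subseteq B$. To understand condition (i), consider a quasilinear agent with a concave valuation $v$ and indirect utility $v^*(p)=\max_y\{v(y)-p\cdot y\}$. The function $v(y)-v^*(p)$ is concave and at most $p\cdot y$, with equality exactly when $y$ is demanded at $p$. Definition \ref{def:rat} keeps this inequality and drops additive separability between quantities and prices.

We now construct a utility function. For a menu $A$ and a state $s$, let
\begin{equation}\label{eq:fg}
f_C(A;s)=y(S\setminus A)-r(C(A)),\qquad
g_C(A;s)=n(C(A))-y(R(A)).
\end{equation}
Both numbers compare the state with the choice from $A$. The inequality $f_C\ge 0$ says that the agent declines no more members of $C(A)$ than she signs contracts from outside $A$. The inequality $g_C\ge0$ says that she signs no more members of $R(A)$ than there are members of $C(A)$ out of her reach. Define
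\begin{equation}\label{eq:u}
u_C(s)=2\int_0^1\min_{A\subseteq S}\bigl\{(1-t)f_C(A;s)+t\,g_C(A;s)\bigr\}\,dt .
\end{equation}
This function is concave because $f_C$ and $g_C$ are linear in $s$.

\begin{theorem}\label{thm1}
A path-independent choice rule $C$ satisfies the law of aggregate demand if and only if some concave function rationalizes it at shadow prices. In that case $u_C$ is such a function, and $u_C(s(Y,B))=-|Y\sd C(B)|$.
\end{theorem}
\begin{proof}
See Section \ref{prf:thm1}.
\end{proof}

We turn to markets. A \textbf{market state} is a triple $\sigma=(y,r^D,r^H)$ of vectors in $\R^X$ such that
\begin{equation}\label{eq:simplex}
y+r^D+r^H=\one_X,\qquad y,\,r^D,\,r^H\ge0 .
\end{equation}
Each contract is signed, declined by its doctor, or declined by its hospital. What one party declines is unavailable to the other. So the state $\sigma_i$ of agent $i$ is the restriction to $X_i$ of $(y,r^D,r^H)$ for a doctor, and of $(y,r^H,r^D)$ for a hospital. We abbreviate $f_{C_i}(A;\sigma_i)$ and $g_{C_i}(A;\sigma_i)$ to $f_i(A)$ and $g_i(A)$. \textbf{Welfare} is
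\[
W(\sigma)=\sum_{i\in D\cup H}u_{C_i}(\sigma_i).
\]

A market state is a \textbf{stable state} if every agent $i$ has a menu $B_i$ with $\sigma_i=s(C_i(B_i),B_i)$. Under path independence, the stable outcomes are the sets signed in stable states (Lemma \ref{lem:stable}).

Any market state can be rounded with a single threshold. Call $\theta\in(0,1)$ \textbf{regular} if it differs from all the numbers $r^D_x$ and $1-r^H_x$. For such a $\theta$, let $\sigma^\theta$ be the market state in which contract $x$ is
\[
\begin{cases}
\text{declined by its doctor} & \text{if }\theta<r^D_x,\\
\text{signed} & \text{if } r^D_x<\theta<1-r^H_x,\\
\text{declined by its hospital} & \text{if }\theta>1-r^H_x.
\end{cases}
\]
Then $\sigma=\int_0^1\sigma^\theta\,d\theta$. The following is our main result.

\begin{theorem}\label{thm2}
Consider a market in which all choice rules satisfy path independence and the law of aggregate demand. For a market state $\sigma$, the following are equivalent:
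\begin{enumerate}
\item[(i)] $\sigma$ maximizes $W$ over all market states;
\item[(ii)] for every agent $i$ and every menu $A\subseteq X_i$,
\begin{equation}\label{eq:system}
f_i(A)\ge0\quad\text{and}\quad g_i(A)\ge0;
\end{equation}
\item[(iii)] $\sigma$ is a convex combination of stable states;
\item[(iv)] $\sigma^\theta$ is a stable state for every regular $\theta$.
\end{enumerate}
In particular, the stable polytope is the projection onto $y$ of the set of welfare maximizers, which is the set of solutions to \eqref{eq:simplex} and \eqref{eq:system}.
\end{theorem}
\begin{proof}
See Section \ref{prf:thm2}.
\end{proof}

The two parties to a contract face opposite shadow prices, so expenditures add up to zero. Theorem \ref{thm1} therefore gives $W\le0$, with equality at stable states. The substance of Theorem \ref{thm2} is that there are no maximizers other than their mixtures.

The idea of the proof is as follows. Fix $\theta$, and take the two inequalities of each agent at the menu she faces in $\sigma^\theta$. Weight them by $(1-\theta,\theta)$ for a doctor and by $(\theta,1-\theta)$ for a hospital, and add them over the market. All terms cancel, except for one strictly negative term whenever an agent's choice disagrees with $\sigma^\theta$ about a contract. Hence the inequalities rule out any disagreement. This computation is valid for arbitrary choice rules. The two axioms are what make stable states satisfy the inequalities.

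Could other concave functions, or other variables, cover more rules? We pose the question in general terms. A \textbf{domain} is a collection of choice rules satisfying IRC, each on its own finite set of labels, that includes the unit-demand rules with at most two labels. In a market \textbf{over} the domain, each agent has a rule from the domain, with its labels identified one-to-one with her contracts. Several agents may have the same rule.

\begin{definition}\label{def:rep}
A \textbf{concave representation} of a domain consists of a real vector space $M$, an affine map $\pi:M\to\R$, and, for each rule and each side of the market, a concave function $w:M^S\to\R\cup\{-\infty\}$, where $S$ is the label set of the rule. We require that, in every market over the domain, the stable polytope equal
\[
\Bigl\{(\pi(m_x))_{x\in X}\;:\; m\in M^X\text{ attains a finite maximum of }\sum_i w_i(m|_{X_i})\Bigr\},
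\]
where $w_i$ is the function assigned to the rule and side of agent $i$.
\end{definition}

The functions need not rationalize anything, and the value $-\infty$ lets each agent impose convex constraints. The definition also permits markets with no stable outcome.

\begin{theorem}\label{thm3}
A domain has a concave representation if and only if all of its rules satisfy path independence and the law of aggregate demand.
\end{theorem}
\begin{proof}
See Section \ref{prf:thm3}.
\end{proof}

The only-if direction uses replication. Take two copies of a market and let some contracts run between the copies. Under a concave representation, averaging a stable outcome over the two copies must give a lottery over stable outcomes of the original market. From any rule that violates one of the axioms, we build a market in which this fails.\footnote{Arguments that compare a network with its coverings are standard in distributed computing \citep{angluin}.}

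\section{Related utility functions and linear programs}\label{sec:related}

\subsection{Comparisons of sets of contracts}

The utility function \eqref{eq:u} depends on the menu as well as on the signed contracts. We now ask what can be done with the signed contracts alone.

A \textbf{comparison function} is a map $\varphi:2^S\times2^S\to\R$ with $\varphi(Z,Y)=-\varphi(Y,Z)$, as in \citet{fishburn}. It measures the gain from replacing $Y$ with $Z$. It \textbf{rationalizes} $C$ if $\varphi(C(A),Z)>0$ whenever $Z\subseteq A$ and $Z\ne C(A)$. A utility function $v$ over sets gives the special case $\varphi(Z,Y)=v(Z)-v(Y)$. An outcome $Y$ is \textbf{unbeaten} if $\sum_i\varphi_i(Z_i,Y_i)\le0$ for every outcome $Z$.

\begin{theorem}\label{thm4}
The following are equivalent for a domain:
\begin{enumerate}
\item[(i)] all of its rules satisfy path independence and the law of aggregate demand;
\item[(ii)] each rule and side can be assigned a comparison function rationalizing the rule so that, in every market over the domain, the stable outcomes are exactly the unbeaten ones.
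\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{prf:thm4}.
\end{proof}

For a unit-demand agent, our comparison function gives $2$ to a change for a better partner and $1$ to finding a partner. If the two numbers were equal, the unbeaten matchings would be the majority matchings of \citet{gardenfors}, which include the stable ones and in general others. The comparison is not a difference of utilities, and this cannot be avoided.

\begin{claim}\label{clm:transitive}
There is no assignment of rationalizing utility functions over sets of contracts to the unit-demand rules under which every stable outcome of every market maximizes total utility.
\end{claim}
\begin{proof}
See Section \ref{prf:thm4}.
\end{proof}

In particular, no choice of cardinal scales makes ordinally concave rationalizations yield a welfare theorem.

\subsection{Many-to-one markets}

Suppose that doctors have unit demand and that contracts unacceptable to their doctors have been removed. Then the variables $r^D$ and $r^H$ can be eliminated. Let $y(\succ x)$ be the sum of $y$ over the contracts that the doctor of $x$ ranks above $x$, and let $y(\succeq x)=y(\succ x)+y_x$.

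\begin{proposition}\label{prop:m21}
If all hospitals' rules satisfy path independence and the law of aggregate demand, then the stable polytope consists of the vectors $y\ge0$ such that $y(X_d)\le1$ for every doctor $d$ and, for every hospital $h$ and $A\subseteq X_h$,
\[
y(X_h\setminus A)+\sum_{x\in C_h(A)}y(\succeq x)\ge|C_h(A)|,
\qquad
y(R_h(A))\le\sum_{x\in C_h(A)}y(\succ x).
\]
\end{proposition}
\begin{proof}
See Section \ref{prf:m21}.
\end{proof}

Let $h$ choose the best $q$ contracts in a ranking, and let $A$ consist of $q$ acceptable contracts and everything ranked below the worst of them. The first inequality is then a comb inequality of \citet{bb}. For $q=1$ it is the stability inequality of \citet{rothblum}. The proposition applies equally to reserves, matroid constraints, and any other rule satisfying the two axioms.

\subsection{Duality and the number of inequalities}

A linear system is \textbf{box-totally dual integral} if, after any rational bounds on the variables are added, every linear program over it with an integer objective and a finite optimum has an integer optimal dual solution. For marriage markets, \citet{kp} prove that Rothblum's system is totally dual integral, and \citet{bl} prove the box version. Our system has the same property.

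\begin{proposition}\label{prop:tdi}
Under the assumptions of Theorem \ref{thm2}, the system \eqref{eq:simplex}--\eqref{eq:system} is box-totally dual integral. Its solution set has $O(|X|^2)$ facets.
\end{proposition}
\begin{proof}
See Section \ref{prf:tdi}.
\end{proof}

The quadratic bound agrees with that of \citet{fz} for the stable polytope. Once the law of aggregate demand fails, no small linear program exists, even if it may use the whole market as input.

\begin{claim}\label{clm:size}
Let $C$ be path independent and violate the law of aggregate demand. For every $k\ge3$ there is a market with $O(k^2)$ contracts, using only $C$ and unit-demand rules, whose stable polytope is not a projection of any polyhedron with fewer than $1.5^k$ facets.
\end{claim}
\begin{proof}
See Section \ref{prf:size}.
\end{proof}

\subsection{Uncertain choice rules}

Suppose that the rule of agent $i$ is only known to lie in a nonempty set $\mathcal C_i$. For instance, a school may not yet have fixed its tie-breaking order or its reserves. An outcome is \textbf{robustly stable} if it is stable for every profile in $\prod_i\mathcal C_i$.

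\begin{proposition}\label{prop:robust}
Suppose that all rules in the sets $\mathcal C_i$ satisfy path independence and the law of aggregate demand. The convex hull of the robustly stable outcomes is the projection onto $y$ of the market states that satisfy \eqref{eq:system} for every $i$ and every rule in $\mathcal C_i$. If these rules are listed and given by oracles, then in polynomial time one can find a robustly stable outcome of maximum weight, for any rational weights on contracts, or determine that there is none.
\end{proposition}
\begin{proof}
See Section \ref{prf:robust}.
\end{proof}

The number of profiles can be exponential in the number of agents. The result holds because the inequalities separate across agents and the rounding does not depend on the rules.

\section{Concluding remarks}\label{sec:conclusion}

Path independence and the law of aggregate demand are usually assumed because they make deferred acceptance work well. We have shown that they are also the exact conditions under which stability is a concave program that separates across agents. The program resembles that of a quasilinear economy, except that quantities and prices enter utility jointly.

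Our analysis assumes finitely many bilateral contracts and single-valued choice. It covers wages on a finite grid, but not continuous transfers or indifferences. A concave representation for those models would place markets with and without money in one program.

\appendix

\section{Proofs of theorems in Section \ref{sec:results}}

We begin with three lemmas. The first two are versions of standard facts \citep{fleinera,hm}.

\begin{lemma}\label{lem:displace}
If $C$ satisfies path independence and the law of aggregate demand, then for all menus $A$ and $B$,
\begin{align}
|R(B)\setminus R(A)|&\le|B\setminus A|,\label{eq:nonexp}\\
|C(A)\cap R(B)|&\le|C(B)\setminus A|.\label{eq:displace}
\end{align}
Consequently, $f_C(A;s)\ge0$ and $g_C(A;s)\ge0$ at $s=s(C(B),B)$.
\end{lemma}
\begin{proof}
By the substitutes condition, $R(A\cap B)$ is contained in both $R(A)$ and $R(B)$. Hence
\[
|R(B)\setminus R(A)|\le|R(B)|-|R(A\cap B)|\le|B|-|A\cap B|,
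\]
where the second inequality is the law of aggregate demand. This is \eqref{eq:nonexp}. Subtracting $|R(B)\setminus A|$ from both sides gives \eqref{eq:displace}. At the stated $s$, the inequality $f_C(A;s)\ge0$ is \eqref{eq:displace}, and $g_C(A;s)\ge0$ is \eqref{eq:displace} with $A$ and $B$ interchanged.
\end{proof}

\begin{lemma}\label{lem:stable}
Suppose that all rules are path independent. The set signed in a stable state is a stable outcome. Conversely, if $Y$ is stable, then each $x\notin Y$ has a party $i$ with $x\notin C_i(Y_i+x)$. Letting one such party decline each $x\notin Y$ gives a stable state in which $Y$ is signed.
\end{lemma}
\begin{proof}
Let $Y$ be signed in a stable state with menus $B_i$. By IRC, $Y$ is individually rational. If $Z$ blocks $Y$ and $x\in Z$, then $x\in C_i(Y_i+x)$ for both parties, by the substitutes condition. But the party who declines $x$ has $Y_i\subseteq Y_i+x\subseteq B_i$, so $C_i(Y_i+x)=Y_i$ by IRC. Hence no set blocks $Y$.

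Conversely, let $Y$ be stable. The required party exists because $\{x\}$ does not block. Let $B_i$ consist of $Y_i$ and the contracts that $i$ declines. The substitutes condition gives $C_i(B_i)\subseteq Y_i$, and then IRC gives $C_i(B_i)=C_i(Y_i)=Y_i$.
\end{proof}

The third lemma is the key identity. Let $s=(y,r,n)$ be a state, and let $t\in(0,1)$ differ from all $r_x$ and $1-n_x$. Put
\[
B^t=\{x: t<1-n_x\},\qquad Y^t=\{x: r_x<t<1-n_x\},
\]
and
\[
\beta_t(y_x,r_x,n_x)=
\begin{cases}
-t\,y_x & \text{if } t<r_x,\\
t\,n_x-(1-t)r_x & \text{if } r_x<t<1-n_x,\\
(1-t)y_x & \text{if } t>1-n_x.
\end{cases}
\]
Checking the three cases shows that
\begin{equation}\label{eq:anti}
\beta_t(y_x,r_x,n_x)+\beta_{1-t}(y_x,n_x,r_x)=0 .
\end{equation}

\begin{lemma}\label{lem:identity}
For every choice rule $C$,
\[
(1-t)f_C(B^t;s)+t\,g_C(B^t;s)
=\sum_{x\in S}\beta_t(y_x,r_x,n_x)-\sum_{x\in C(B^t)\sd Y^t}|r_x-t| .
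\]
\end{lemma}
\begin{proof}
By \eqref{eq:fg}, contract $x$ contributes to the left-hand side
\[
\begin{cases}
-t\,y_x&\text{if }x\in R(B^t),\\
t\,n_x-(1-t)r_x&\text{if }x\in C(B^t),\\
(1-t)y_x&\text{if }x\notin B^t.
\end{cases}
\]
This equals $\beta_t(y_x,r_x,n_x)$ when $x\notin C(B^t)\sd Y^t$. The second expression minus the first is
\[
t(n_x+y_x)-(1-t)r_x=t-r_x .
\]
If $x\in Y^t\setminus C(B^t)$, then $t>r_x$ and the contribution is $\beta_t-(t-r_x)$. If $x\in C(B^t)\setminus Y^t$, then $t<r_x$ and the contribution is $\beta_t+(t-r_x)$. In both cases it is $\beta_t-|r_x-t|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{prf:thm1}

\subsubsection*{The only-if direction}
Let $C$ satisfy both axioms. The interval $(r_x,1-n_x)$ has length $y_x$ and midpoint $r_x+y_x/2$. Therefore,
\[
2\int_0^1\beta_t(y_x,r_x,n_x)\,dt=-y_xr_x^2+y_x^2(n_x-r_x)+y_xn_x^2=y_x(n_x-r_x).
\]
Bounding the minimum in \eqref{eq:u} by its value at $B^t$ and applying Lemma \ref{lem:identity}, we obtain
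\begin{equation}\label{eq:fenchel}
u_C(s)\le p\cdot y-2\int_0^1\sum_{x\in C(B^t)\sd Y^t}|r_x-t|\,dt .
\end{equation}
This proves condition (i) of Definition \ref{def:rat}.

Now let $s=s(Y,B)$ and $K=C(B)$. Then $B^t=B$ and $Y^t=Y$ for every $t$, and each $r_x$ is $0$ or $1$. So \eqref{eq:fenchel} gives $u_C(s)\le-|Y\sd K|$. For the reverse inequality, take any menu $A$. By \eqref{eq:displace},
\begin{align*}
|C(A)\cap(B\setminus Y)|&\le|K\setminus A|+|(K\setminus Y)\cap A|\le|Y\setminus A|+|K\setminus Y|,\\
|R(A)\cap Y|&\le|R(A)\cap K|+|Y\setminus K|\le|C(A)\setminus B|+|Y\setminus K|.
\end{align*}
That is, $f_C(A;s)\ge-|K\setminus Y|$ and $g_C(A;s)\ge-|Y\setminus K|$. Integrating gives $u_C(s)\ge-|Y\sd K|$. This proves the formula in the theorem, and condition (ii) follows from it.

\subsubsection*{The if direction}
Let $C$ be path independent, and let a concave $u$ rationalize it at shadow prices. It suffices to show that $|C(A)|\le|C(B)|$ when $B=A+x$ with $x\notin A$. If $x\notin C(B)$, this follows from IRC. Otherwise, let $s$ be the midpoint of $s(C(A),A)$ and $s(C(B),B)$. The function $u$ vanishes at these two states, so concavity gives $0\le u(s)\le p\cdot y$.

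By the substitutes condition, $C(B)\cap R(A)=\emptyset$. Hence the only nonzero terms in $p\cdot y$ are $1/4$ for $x$ and $-1/4$ for each member of $C(A)\setminus C(B)$. It follows that $|C(A)\setminus C(B)|\le1$. Since $x\in C(B)\setminus C(A)$, we get $|C(A)|\le|C(B)|$. \qed

\subsection{Proof of Theorem \ref{thm2}}\label{prf:thm2}

Fix a market state $\sigma$ and a regular $\theta$. Let $t_i=\theta$ for a doctor and $t_i=1-\theta$ for a hospital. Let $B_i^\theta$ and $Y_i^\theta$ be the sets $B^{t_i}$ and $Y^{t_i}$ formed from the state $\sigma_i$. The state of agent $i$ in $\sigma^\theta$ is then $s(Y_i^\theta,B_i^\theta)$. Write $r^i$ for $r^D$ or $r^H$ according to the side of $i$.

Apply Lemma \ref{lem:identity} to every agent and add. By \eqref{eq:anti}, the two $\beta$ terms of each contract cancel. We are left with
\begin{equation}\label{eq:key}
\sum_i\bigl\{(1-t_i)f_i(B_i^\theta)+t_i\,g_i(B_i^\theta)\bigr\}=-\Delta(\theta),
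\end{equation}
where
\[
\Delta(\theta)=\sum_i\ \sum_{x\in C_i(B_i^\theta)\sd Y_i^\theta}|r^i_x-t_i| .
\]
Because $\theta$ is regular, each term of $\Delta(\theta)$ is positive. So $\Delta(\theta)=0$ if $\sigma^\theta$ is a stable state, and $\Delta(\theta)>0$ otherwise.

In \eqref{eq:u}, substitute $t=t_i$ and bound the minimum by its value at $B_i^\theta$. Then \eqref{eq:key} yields
\begin{equation}\label{eq:W}
W(\sigma)\le-2\int_0^1\Delta(\theta)\,d\theta\le0 .
\end{equation}

\smallskip\noindent
\emph{(iii) implies (ii).} Stable states satisfy \eqref{eq:system} by Lemma \ref{lem:displace}, and the inequalities are linear.

\smallskip\noindent
\emph{(ii) implies (i).} Under \eqref{eq:system}, every $u_{C_i}(\sigma_i)$ is nonnegative. By \eqref{eq:W}, $W(\sigma)=0$ and $\sigma$ is a maximizer.

\smallskip\noindent
\emph{(i) implies (iv).} A stable outcome exists, so a stable state exists by Lemma \ref{lem:stable}. By the two preceding implications, the maximum of $W$ is zero. If $\sigma$ attains it, then $\Delta=0$ almost everywhere by \eqref{eq:W}. The regular thresholds form finitely many open intervals, and $\sigma^\theta$ is constant on each. Hence $\sigma^\theta$ is a stable state on all of them.

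\smallskip\noindent
\emph{(iv) implies (iii).} The formula $\sigma=\int_0^1\sigma^\theta d\theta$ is a finite convex combination.

\smallskip
The statement about the stable polytope now follows from Lemma \ref{lem:stable}. \qed

\subsection{Proof of Theorem \ref{thm3}}\label{prf:thm3}

For the if direction, take $M=\R^3$ with $m_x=(y_x,r^D_x,r^H_x)$ and $\pi(m_x)=y_x$. Let $w_i=u_{C_i}(\sigma_i)$ when $\sigma_i$ is a state and $w_i=-\infty$ otherwise. Theorem \ref{thm2} shows that this is a concave representation.

For the only-if direction, fix a domain with a concave representation. We proceed in four steps.

\smallskip\noindent
\textbf{Step 1: Doubling a market.}

\noindent
A \emph{double} of a market has two copies $i_1,i_2$ of each agent $i$, with the rule and side of $i$, and two copies of each contract. For a contract between $d$ and $h$, the copies either join $d_1$ to $h_1$ and $d_2$ to $h_2$, or join $d_1$ to $h_2$ and $d_2$ to $h_1$. In the latter case we say that the contract is \emph{crossed}. Copies keep their labels, so a double is a market over the domain.

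Let $\tilde Y$ be a stable outcome of a double, and let $\bar y_x$ be half the number of copies of $x$ in $\tilde Y$. We claim that $\bar y$ lies in the stable polytope of the original market.

Let $\Phi$ and $\tilde\Phi$ be the sums in Definition \ref{def:rep} for the market and for its double. Choose a maximizer $\tilde m$ of $\tilde\Phi$, with finite value, that $\pi$ maps to $\one_{\tilde Y}$. Let $m_x$ be the average of $\tilde m$ over the two copies of $x$. For each $i$, the vector $m|_{X_i}$ is the midpoint of the vectors seen by $i_1$ and $i_2$. Concavity gives $2\Phi(m)\ge\tilde\Phi(\tilde m)$. For any $m'\in M^X$, assigning $m'_x$ to both copies of each $x$ shows that $2\Phi(m')\le\tilde\Phi(\tilde m)$. So $m$ attains a finite maximum of $\Phi$. Since $\pi$ is affine, it maps $m$ to $\bar y$, which proves the claim.

\smallskip\noindent
\textbf{Step 2: Stability in the test markets.}

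\noindent
In the markets below, every doctor has unit demand and no doctor has two contracts with the same hospital. Given an outcome $Y$ that is individually rational for doctors, call $x$ \emph{open} if its doctor $d$ has $x\in C_d(Y_d+x)$. Let $O_h\supseteq Y_h$ be the set of open contracts of $h$. Then
\begin{equation}\label{eq:open}
Y\text{ is stable}\iff Y_h=C_h(O_h)\text{ for every hospital }h .
\end{equation}
Indeed, suppose that the right-hand side holds. By IRC, $h$ chooses $Y_h$ from every menu between $Y_h$ and $O_h$. A blocking set can contain only open contracts, so $Y$ is stable. Conversely, let $Y$ be stable and $Z=C_h(O_h)\setminus Y_h$. By IRC, $C_h(Y_h\cup Z)=C_h(O_h)$. The contracts in $Z$ are open and have distinct doctors, so $Z$ would block if it were nonempty. Thus $Z=\emptyset$ and $C_h(O_h)=C_h(Y_h)=Y_h$.

We make a contract \emph{always open} or \emph{never open} by giving it a doctor who has no other contract and who finds it acceptable or unacceptable, respectively. Every other doctor has two acceptable contracts. Her first choice is always open, and her second is open exactly when her first is not signed.

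\smallskip\noindent
\textbf{Step 3: The substitutes condition.}

\noindent
Suppose that a rule $C$ in the domain violates the substitutes condition. Then there are a menu $B$ and labels $x\in B$ and $z\notin B$ with $x\notin C(B)$ and $x\in C(B+z)$. Give $C$ to a hospital $h$. Make the labels in $B-x$ always open and those outside $B+z$ never open. Add two doctors $d,d'$ and a unit-demand hospital $h'$, with two further contracts $e,e'$ and the rankings
\[
d:\ x\succ e,\qquad h':\ e\succ e',\qquad d':\ e'\succ z .
\]
By \eqref{eq:open}, in a stable outcome,
\[
x\text{ signed}\iff e\text{ not open}\iff e'\text{ signed}\iff z\text{ not open}\iff x\text{ not signed}.
\]
So the stable polytope is empty.

Consider the double in which only $e$ is crossed. Let $h_1$ sign $C(B+z)$ and $h_2$ sign $C(B)$. Let $d_2$ sign her copy of $e$ with $h'_1$, and let $d'_2$ sign her copy of $e'$ with $h'_2$. The open contracts of $h_1$ and $h_2$ are $B+z$ and $B$, and the only open contract of $h'_2$ is its copy of $e'$. This outcome is stable by \eqref{eq:open}, which contradicts Step 1. Hence every rule in the domain is path independent.

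\smallskip\noindent
\textbf{Step 4: The law of aggregate demand.}

\noindent
Suppose that a path-independent rule $C$ has $|C(A+x)|<|C(A)|$ for some $A$ and $x\notin A$. Put $B=C(A)$. Then $C(B)=B$ and $C(B+x)=C(A+x)$, and $x\in C(B+x)$ by IRC. So $B\setminus C(B+x)$ contains two distinct labels $x'$ and $x''$.

A \emph{switch} is a hospital with rule $C$, arranged as follows. The labels $x'$ and $x''$ are the first choices of two doctors, whose second choices we call the two \emph{outputs} of the switch. The other labels in $B$ are always open, and those outside $B+x$ are never open. The contract labeled $x$ is the \emph{input}. When the switch chooses from its open contracts, both outputs are open if the input is open, and neither is open otherwise.

Let $G$ be a directed graph in which each vertex has degree at least two, a loop counting twice. We build a market $\mathcal M(G)$. For a vertex of degree $\ell$, arrange $\ell$ switches in a ring, with the first output of each serving as the input of the next. Assign the $\ell$ second outputs to the $\ell$ arc ends at the vertex. For each arc from $v$ to $v'$, add a unit-demand hospital. Its first choice is the output of $v'$ assigned to the head of the arc. Its second choice, denoted $e_{vv'}$, is the output of $v$ assigned to the tail.

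By \eqref{eq:open}, in a stable outcome the inputs in a ring are either all open or all not open. Write $b_v=1$ or $b_v=0$ accordingly. Also by \eqref{eq:open}, every zero-one vector $b$ arises from exactly one stable outcome $Y$. In that outcome the inputs at $v$ are signed if and only if $b_v=1$, and
\begin{equation}\label{eq:arc}
\one_Y(e_{vv'})=b_v(1-b_{v'}).
\end{equation}

Let $G$ be a single vertex $v$ with a loop. By \eqref{eq:arc}, $e_{vv}$ belongs to no stable outcome. Form the double in which only the first choice of the loop's hospital is crossed. This double is $\mathcal M(G')$, where $G'$ is a directed cycle on two vertices. Its stable outcome with $b=(1,0)$ contains a copy of $e_{vv}$. So $\bar y$ gives $e_{vv}$ the value $1/2$, which contradicts Step 1. \qed

\section{Proofs of results in Section \ref{sec:related}}

\subsection{Proof of Theorem \ref{thm4} and Claim \ref{clm:transitive}}\label{prf:thm4}

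\subsubsection*{(i) implies (ii)}
Let $C$ satisfy both axioms. For a set $Y$ with $C(Y)=Y$, define $p_Y(x)=0$ for $x\in Y$. For $x\notin Y$, define $p_Y(x)=1$ if $x\in C(Y+x)$ and $p_Y(x)=-1$ otherwise. As in Lemma \ref{lem:stable}, the menu $\bar Y=\{x:p_Y(x)\le0\}$ satisfies $C(\bar Y)=Y$. Thus $p_Y(Z)=|Z\setminus\bar Y|-|Z\cap R(\bar Y)|$. If also $C(Z)=Z$, then applying \eqref{eq:displace} to $\bar Y$ and $\bar Z$ in both orders gives
\begin{equation}\label{eq:lod}
p_Y(Z)+p_Z(Y)\ge0 .
\end{equation}
For arbitrary sets $Y$ and $Z$, define
\[
\varphi(Z,Y)=p_{C(Y)}(C(Z))-p_{C(Z)}(C(Y))+2|R(Y)|-2|R(Z)| .
\]
This is a comparison function. If $Y=C(A)$ and $Z\subseteq A$, then $p_{C(Z)}=1$ on $Y\setminus C(Z)$ by the substitutes condition, and $p_Y=-1$ on $C(Z)\setminus Y$ by IRC. So $\varphi(Y,Z)=|Y\sd C(Z)|+2|R(Z)|$, which is positive unless $Z=Y$. Hence $\varphi$ rationalizes $C$.

Now let $Y$ be an outcome of a market. We consider three cases.

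\smallskip\noindent
\emph{Case 1: $Y$ is stable.} For any outcome $Z$, \eqref{eq:lod} gives
\[
\varphi_i(Z_i,Y_i)\le2p_{Y_i}(C_i(Z_i))-2|R_i(Z_i)|\le2p_{Y_i}(Z_i).
\]
The two prices of a contract are both zero if it is in $Y$. Otherwise at least one of them is $-1$. So the right-hand sides add up to at most zero, and $Y$ is unbeaten.

\smallskip\noindent
\emph{Case 2: $Y$ is not individually rational.} Take $x\in R_i(Y_i)$ and $Z=Y-x$. By IRC, a party that rejects $x$ from her part of $Y$ gains $2$. Suppose that the other party $j$ chooses $x$, and let $K=C_j(Y_j)$. By the two axioms, $C_j(Z_j)$ is $K-x$ or $K-x+x'$ for some $x'\in R_j(Y_j)$. Her gain is $-1$ in the first case and $-2+2=0$ in the second. The total gain is positive, so $Y$ is beaten.

\smallskip\noindent
\emph{Case 3: $Y$ is individually rational and blocked.} By the substitutes condition, some singleton $\{x\}$ blocks $Y$. Let $Z$ be a stable outcome of the market restricted to the contracts in $Y+x$. Both parties choose $x$ from each of their menus in this market that contains it, so $x\in Z$. Thus $\sum_ip_{Y_i}(Z_i)=2$. No contract of $Y\setminus Z$ blocks $Z$, so $\sum_ip_{Z_i}(Y_i)\le0$. Hence $\sum_i\varphi_i(Z_i,Y_i)\ge2$, and $Y$ is beaten.

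\subsubsection*{(ii) implies (i)}
We use only that stable outcomes are unbeaten. For each rule $C$, let $\varphi_C$ be the sum of the two comparison functions assigned to it, one for each side. This sum also rationalizes $C$. For the unit-demand rule with two acceptable contracts, let $\lambda>0$ be its value for replacing the second choice with the first. We show that, for every rule $C$, menu $B$, and set $Z$,
\begin{equation}\label{eq:support}
\varphi_C(Z,C(B))\le\lambda\bigl(|Z\setminus B|-|Z\cap R(B)|\bigr).
\end{equation}

Let $Y=C(B)$, and give $C$ to a doctor $d$ and a hospital $h$. Each label in $Y$ is a contract between $d$ and $h$. For each $x\in Z\setminus Y$, add unit-demand agents $d_x$ and $h_x$ and three contracts: one between $d$ and $h_x$, labeled $x$ by $d$; one between $d_x$ and $h$, labeled $x$ by $h$; and a contract $e_x$ between $d_x$ and $h_x$. The new agents find both of their contracts acceptable. They rank $e_x$ second if $x\in B$ and first if $x\notin B$. Each remaining label of $d$ or $h$ is a contract with a new partner who finds it unacceptable.

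Consider the outcome consisting of $Y$ and all the $e_x$. It is individually rational. A blocking set could contain only contracts of $d$ or $h$ with labels in $R(B)$, and these agents reject them by IRC. So the outcome is stable. Compare it with the outcome in which $d$ and $h$ sign their contracts labeled by $Z$ and nothing else is signed. The total gain is
\[
\varphi_C(Z,Y)+\lambda|Z\cap R(B)|-\lambda|Z\setminus B|.
\]
It is at most zero, which proves \eqref{eq:support}.

Now take $z\notin B$, and suppose that $Y'=C(B+z)$ differs from $Y=C(B)$. By IRC, $z\in Y'$. Applying \eqref{eq:support} to $(B+z,Y)$ and to $(B,Y')$ gives
\begin{equation}\label{eq:squeeze}
\lambda|Y\setminus Y'|\le\varphi_C(Y',Y)\le\lambda\bigl(1-|Y'\cap R(B)|\bigr).
\end{equation}
The middle term is positive because $\varphi_C$ rationalizes $C$. Hence $Y'\cap R(B)=\emptyset$, which gives the substitutes condition. Also $|Y\setminus Y'|\le1$, so $|Y'|\ge|Y|$, which gives the law of aggregate demand.

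\subsubsection*{Proof of Claim \ref{clm:transitive}}
Suppose that such an assignment exists. Then \eqref{eq:squeeze} holds with $\varphi_C(Z,Y)=v_C(Z)-v_C(Y)$ for some function $v_C$. Let $C$ rank three acceptable contracts as $x_1\succ x_2\succ x_3$. For $j<k$, take $B=\{x_k\}$ and $z=x_j$ to get $v_C(\{x_j\})-v_C(\{x_k\})=\lambda$. These three equations imply $2\lambda=\lambda$, a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:m21}}\label{prf:m21}

Given $y\ge0$ with $y(X_d)\le1$ for all $d$, set $r^D_x=y(\succ x)$ and $r^H_x=1-y(\succeq x)$. This defines a market state, at which the displayed inequalities are $f_h(A)\ge0$ and $g_h(A)\ge0$.

The state of doctor $d$ is an affine function of $y|_{X_d}$, which lies in the simplex spanned by $0$ and the unit vectors. At each vertex of this simplex, her state has the form $s(C_d(B),B)$. So the doctors' inequalities hold by Lemma \ref{lem:displace}. By Theorem \ref{thm2}, every solution lies in the stable polytope.

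Conversely, let $y=\one_Y$ with $Y$ stable. In the state defined above, each doctor $d$ declines exactly the contracts $x$ with $x\notin C_d(Y_d+x)$, and the hospitals decline the other unsigned contracts. This is a stable state by Lemma \ref{lem:stable}, so $y$ satisfies the inequalities. \qed

\subsection{Proof of Proposition \ref{prop:tdi}}\label{prf:tdi}

\noindent
\textbf{Step 1: A change of variables.}

\noindent
Let $E$ consist of two disjoint copies of $X$, and write its subsets as pairs $V=(O,Q)$. Use the variables $z=(\one_X-r^D,\,r^H)\in\R^E$, so that $y_x$ is the difference of the two coordinates of $x$. Let $R_D(A)=\bigcup_{d}R_d(A\cap X_d)$, and define $R_H$ likewise. Consider the deferred acceptance operator
\[
T(O,Q)=\bigl(X\setminus R_D(X\setminus Q),\ R_H(O)\bigr).
\]
The vector $z=\one_V$ is a stable state if and only if $T(V)=V$. In that state the doctors face $X\setminus Q$, the hospitals face $O$, and $O\setminus Q$ is signed. By \eqref{eq:nonexp},
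\begin{equation}\label{eq:T}
|T(V)\setminus T(V')|\le|V\setminus V'| .
\end{equation}
In particular, $T$ is monotone. Iterating it from $\emptyset$ and from $E$ gives its least and greatest fixed points, $V_0$ and $V_1$.

Write $\bar z=\one_E-z$. Substituting the equations in \eqref{eq:simplex} gives
\begin{align}
\bar z(V)-\bar z(T(V))&=\sum_d f_d(X_d\setminus Q)+\sum_h g_h(X_h\cap O),\label{eq:L}\\
z(E\setminus V)-z(E\setminus T(V))&=\sum_d g_d(X_d\setminus Q)+\sum_h f_h(X_h\cap O).\label{eq:U}
\end{align}

\smallskip\noindent
\textbf{Step 2: A totally unimodular system.}

\noindent
Call an inequality \emph{derived} if it is a nonnegative integer combination of the inequalities in \eqref{eq:simplex}--\eqref{eq:system} plus an integer combination of the equations. The bounds $0\le z_e\le1$ are derived. Adding \eqref{eq:L} along the iteration from $\emptyset$ shows that $\bar z(V_0)\le0$ is derived. Hence so is $z_e\ge1$ for each $e\in V_0$. In the same way, \eqref{eq:U} gives $z_e\le0$ for each $e\notin V_1$.

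Let $V$ be a fixed point and $e\in V_1\setminus V$. Then $V\subseteq T(V+e)\subseteq V_1$. By \eqref{eq:T},
\[
|T(V+e)\setminus V|\le1\quad\text{and}\quad|V_1\setminus T(V+e)|\le|V_1\setminus V|-1 .
\]
So $T(V+e)=V+\tau_V(e)$ for some $\tau_V(e)\in V_1\setminus V$. By \eqref{eq:L} at $V+e$, the inequality $z_e\le z_{\tau_V(e)}$ is derived.

Let $\Sigma$ consist of all the bounds and difference inequalities just obtained. It has $O(|X|^2)$ distinct rows. Its matrix is totally unimodular, since each row has at most one entry $1$, at most one entry $-1$, and zeros elsewhere.

\smallskip\noindent
\textbf{Step 3: The two systems have the same solutions.}

\noindent
Every solution of \eqref{eq:simplex}--\eqref{eq:system} satisfies $\Sigma$. For the converse, take a vertex of the polytope defined by $\Sigma$. By total unimodularity it equals $\one_U$ for some $V_0\subseteq U\subseteq V_1$. Let $V$ be a maximal fixed point contained in $U$, and suppose that $V\ne U$.

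The difference inequalities show that $\tau_V$ maps $U\setminus V$ into itself. So it permutes some nonempty set $K\subseteq U\setminus V$. By monotonicity $T(V\cup K)\supseteq V\cup K$, and by \eqref{eq:T} equality holds. This contradicts the maximality of $V$. Thus every vertex is a stable state, and it satisfies \eqref{eq:simplex}--\eqref{eq:system}. The bound on the number of facets follows.

Finally, bounds on $y$, $r^D$, and $r^H$ are bounds on coordinates of $z$ or on differences of two coordinates. Adding them to $\Sigma$ preserves total unimodularity. An integer objective remains integer in the variables $z$, so it has an integer optimal dual solution whenever its optimum is finite. Replacing each row of $\Sigma$ with its derivation gives an integer dual solution of the original system with the same value. \qed

\subsection{Proof of Claim \ref{clm:size}}\label{prf:size}

Let $G$ have vertices $1,\dots,k$ and an arc from $v$ to $v'$ whenever $v<v'$. The market $\mathcal M(G)$ of Section \ref{prf:thm3} has $O(k^2)$ contracts. By \eqref{eq:arc}, the numbers $b_v$ and $b_vb_{v'}=b_v-b_v(1-b_{v'})$ are linear functions of $\one_Y$. So a linear map takes the stable polytope onto the convex hull of $\{bb^{\top}:b\in\{0,1\}^k\}$. By the theorem of \citet{kw}, any polyhedron that maps linearly onto this set has at least $1.5^k$ facets. \qed

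\subsection{Proof of Proposition \ref{prop:robust}}\label{prf:robust}

Let $P$ be the set of market states in the statement. If $Y$ is robustly stable, then each $x\notin Y$ has a party $i$ with $x\notin C(Y_i+x)$ for all $C\in\mathcal C_i$. Otherwise we could select rules for its two parties under which $\{x\}$ blocks. Let such a party decline $x$. By Lemma \ref{lem:stable}, the resulting state is stable for every profile. By Lemma \ref{lem:displace}, it lies in $P$.

Conversely, let $\sigma\in P$. By Theorem \ref{thm2}, each $\sigma^\theta$ is a stable state for every profile. So it lies in $P$ and its signed set is robustly stable. Since $\sigma=\int_0^1\sigma^\theta d\theta$, the first assertion follows, and the vertices of $P$ are zero-one vectors.

To test a market state $\sigma$, take one threshold from each of the at most $2|X|+1$ intervals of regular thresholds. Check whether $C(B_i^\theta)=Y_i^\theta$ for every $i$ and every $C\in\mathcal C_i$. If all checks succeed, then $\sigma\in P$. If one fails, complete the failing rule to a profile. By \eqref{eq:key}, one of the numbers $f_j(B_j^\theta)$ or $g_j(B_j^\theta)$ for that profile is negative, which exhibits a violated inequality.

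Thus $P$ has a polynomial-time separation algorithm. For a polytope with zero-one vertices, this suffices to find an optimal vertex, or to show emptiness, in polynomial time \citep[Chapter 6]{gls}. \qed

\end{document}
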